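\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title[The Neggers--Stanley unimodality conjecture]{Proof of the Neggers--Stanley unimodality conjecture for posets without long chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Neggers--Stanley conjecture, order polytope, $h^*$-vector, linear extension, descent, unimodality}

\subjclass[2020]{Primary: 06A07; Secondary: 52B20, 05A20, 60C05}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand\LL{\mathcal{L}}
\newcommand\GG{\mathcal{G}}
\newcommand\order{\mathcal{O}}
\newcommand\des{\operatorname{des}}
\newcommand\mc{\operatorname{mc}}
\newcommand\fl{\operatorname{fl}}
\newcommand\fr{\operatorname{fr}}
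\newcommand\sgn{\operatorname{sgn}}
\newcommand\EE{\mathbb{E}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}

\begin{document}

\begin{abstract}
The Neggers--Stanley unimodality conjecture says that the numbers of linear extensions of a poset with $0,1,2,\dots$ descents form a unimodal sequence. For a naturally labeled poset this sequence is the $h^*$-vector of the order polytope. We show that there is an absolute constant $\varepsilon>0$ such that the conjecture holds for every naturally labeled poset on $n$ elements whose chains have at most $\varepsilon n$ elements. For arbitrary labelings we prove it when $n$ is large and the chains have at most $n/(13\log n)$ elements.
\end{abstract}

\maketitle

\section{Introduction}

In 1978, Neggers \cite{Neggers} conjectured that the polynomial counting the linear extensions of a naturally labeled poset by descents has only real zeros. Stanley later extended the conjecture to all labelings; see \cite{Brenti,StanleySurvey}. Br\"and\'en \cite{BrandenCounter} disproved the extended statement, and Stembridge \cite{Stembridge} disproved the original one. Their examples do not contradict the best known consequence of the conjecture, that the coefficients are unimodal, and this has remained open; see \cite{BrandenSurvey}.

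Let us recall how the question arises in Ehrhart theory. Throughout, $P$ is a poset on $\{1,2,\dots,n\}$ with order relation $\le_P$. It is \emph{naturally labeled} if $x\le_P y$ implies $x\le y$. We regard a linear extension of $P$ as a word $\pi=\pi_1\dots\pi_n$, and write $\LL(P)$ for the set of these words. Let $\des(\pi)$ be the number of indices $i$ with $\pi_i>\pi_{i+1}$, and put
\[
W_P(z)=\sum_{\pi\in\LL(P)}z^{\des(\pi)}=\sum_{k=0}^{n-1}h_kz^k .
\]
If $P$ is naturally labeled, then $(h_k)$ is the $h^*$-vector of the order polytope $\order(P)$, that is, $W_P(z)$ is the numerator of its Ehrhart series \cite{StanleyTwo}.

Kim and Song \cite{KimSong} expanded Chapoton's $q$-Ehrhart polynomial \cite{Chapoton} of $\order(P)$ in terms of the descent number and the major index of linear extensions. They determined its Newton polygon from the maximum sizes of chains ending at the elements of the poset. This describes the extreme terms of the expansion. The size of the terms is a harder matter, and already at $q=1$ it leads to the following conjecture.

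\begin{conj}[Neggers--Stanley, unimodal form]\label{conj:NS}
For every poset $P$ on $\{1,2,\dots,n\}$ there is an index $j$ such that $h_0\le\dots\le h_j\ge\dots\ge h_{n-1}$.
\end{conj}

The closest earlier result is due to Reiner and Welker \cite{ReinerWelker}, who proved Conjecture~\ref{conj:NS} for graded naturally labeled posets. Br\"and\'en \cite{BrandenSign,BrandenActions} extended it to sign-graded posets. In these cases $W_P(z)$ is palindromic, so the position of the peak is known in advance. Other known cases include series-parallel posets \cite{Wagner}, naturally labeled posets of width two \cite{AlexanderssonJal}, generalized snake posets \cite{BraunJal} and zigzag posets \cite{Torres}. For every naturally labeled poset the second half of the sequence $h_0,\dots,h_{n-1}$ is weakly decreasing; see \cite{Athanasiadis,APPS}. The integer decomposition property of $\order(P)$ does not by itself imply unimodality, as Ferroni \cite{Ferroni} recently showed.

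In this paper we prove Conjecture~\ref{conj:NS} with no assumption on $P$ other than a bound on its \emph{height} $H$, the maximum number of elements in a chain.

\begin{thm}\label{thm:natural}
There is an absolute constant $\varepsilon>0$ such that $W_P(z)$ is unimodal for every naturally labeled poset $P$ with $H\le\varepsilon n$.
\end{thm}

\begin{thm}\label{thm:labeled}
There is an absolute constant $n_0$ such that $W_P(z)$ is unimodal for every poset $P$, with any labeling, satisfying $n\ge n_0$ and $H\le n/(13\log n)$.
\end{thm}

Thus an order polytope whose $h^*$-vector is not unimodal must come from a poset in which a single chain contains a fixed positive proportion of all the elements. We do not settle the conjecture for such posets, and we do not compute $\varepsilon$ or $n_0$. Along the way we obtain a local limit theorem for the number of descents, valid for all posets with $H=o(n)$.

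The main ingredient is Proposition~\ref{prop:mgf}, a sharp estimate for the moment generating function of the number of descents. To second order, this function depends on $P$ mainly through a signed count of the adjacent comparable pairs in a random linear extension. We show that this count is concentrated by moving the facets of the order polytope and applying Pr\'ekopa's theorem. The use of convexity for linear extensions goes back to Stanley \cite{StanleyAF} and to Kahn and Saks \cite{KahnSaks}. We also use a restriction of the Foata--Strehl action \cite{FoataStrehl}; Br\"and\'en \cite{BrandenActions} used a different version of this action for sign-graded posets.

Section~\ref{sec:main} contains the statement of our main result (Theorem~\ref{thm:main}) and the deduction of Theorems~\ref{thm:natural} and~\ref{thm:labeled} from it. Section~\ref{sec:random} collects properties of random linear extensions, and Section~\ref{sec:mgf} estimates the moment generating function. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

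\section{The main result}
\label{sec:main}

We begin with notation and two lemmas on $P$-partitions. Undefined terms are as in \cite{EC1}. Logarithms are natural, and the constants implied by $O(\cdot)$ are absolute.

Let $e(P)=|\LL(P)|$. For $T\ge0$, the order-preserving maps $P\to[0,T]$ form a polytope of volume $e(P)T^n/n!$. As in \cite{KimSong}, $\mc(x)$ is the maximum size of a chain with top element $x$. Thus $1\le\mc(x)\le H$, and $x<_Py$ implies $\mc(x)<\mc(y)$.

We take $P$-partitions to be order-preserving. So a \emph{$P$-partition} is a map $f:P\to\ZZ$ such that, whenever $x<_Py$, we have $f(x)\le f(y)$, with strict inequality if $x>y$. Let $a_k$ be the number of $P$-partitions with values in $\{0,1,\dots,k\}$. By \cite[Section~3.15]{EC1},
\begin{equation}\label{eq:ak}
a_k=\sum_{i=0}^k h_i\binom{n+k-i}{n}.
\end{equation}
For naturally labeled posets this is the case $q=1$ of \cite[Lemma~2.1]{KimSong}. Let $d$ be the least integer with $h_d>0$, or equivalently with $a_d>0$. Since $\mc-1$ is a $P$-partition, we have $d\le H-1$. If $P$ is naturally labeled, then $d=0$.

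\begin{lem}\label{lem:volume}
We have $a_k\le e(P)(k+H)^n/n!$ for $k\ge0$, and $a_k\ge e(P)(k-H)^n/n!$ for $k\ge H$.
\end{lem}
\begin{proof}
If $f$ is counted by $a_k$, then the cube $f+\mc-1+[0,1)^n$ consists of order-preserving maps $P\to[0,k+H]$. These cubes are disjoint, which gives the upper bound. If $u:P\to[0,k-H]$ is order-preserving, then $\lfloor u\rfloor+\mc-1$ is counted by $a_k$. Each $P$-partition arises in this way from a set of volume at most $1$, which gives the lower bound.
\end{proof}

\begin{lem}\label{lem:steep}
If $k+H\le n/(4\log(n+2))$, then $h_k\le h_{k+1}$.
\end{lem}
\begin{proof}
The sequence $(a_j)$ is known to be log-concave; see \cite{Brenti,CPP}. We recall a proof. Daykin's inequality \cite{Daykin} states that $|A||B|\le|A\wedge B||A\vee B|$ for finite subsets $A,B$ of a distributive lattice. The $P$-partitions form such a lattice under pointwise minimum and maximum. Let $A$ and $B$ consist of those with values in $[1,j]$ and in $[0,j+1]$, respectively. Then the meets have values in $[0,j]$ and the joins in $[1,j+1]$, so $a_{j-1}a_{j+1}\le a_j^2$.

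We may assume $h_k>0$, so that $a_j>0$ for all $j\ge k$. Put $K=4(k+H)$. Log-concavity and Lemma~\ref{lem:volume} give
\[
(a_{k+1}/a_k)^{K-k}\ge a_K/a_k\ge3^n .
\]
Hence $a_{k+1}/a_k\ge e^{n/K}\ge n+2$. On the other hand, \eqref{eq:ak} and $\binom{n+j+1}{n}\le(n+1)\binom{n+j}{n}$ give $a_{k+1}\le h_{k+1}+(n+1)a_k$. Therefore $h_{k+1}\ge a_k\ge h_k$.
\end{proof}

From now on, $\Pr$ and $\EE$ refer to the uniform distribution on $\LL(P)$ unless stated otherwise. We put
\[
p(k)=\frac{h_k}{e(P)},\qquad \mu=\EE\des,\qquad \sigma=\sqrt{n/12},
\]
and $\Delta p(k)=p(k+1)-p(k)$. The standard normal density is denoted by $\varphi$.

It is convenient to work with a sequence of posets along which $H/n\to0$. Then $n\to\infty$. The symbol $o(1)$ refers to this sequence, and \emph{eventually} means for all but finitely many of its members.

\begin{thm}\label{thm:main}
Consider a sequence of arbitrarily labeled posets with $H/n\to0$.
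\begin{enumerate}
\item[(a)] For $r=0,1,2$ we have
\[
\sup_{k\in\ZZ}\left|\sigma^{r+1}\Delta^rp(k)-\varphi^{(r)}\!\left(\frac{k-\mu}{\sigma}\right)\right|\longrightarrow0 .
\]
\item[(b)] Eventually the following holds: if $h_0\le h_1\le\dots\le h_{2d}$, then $h_k\le h_{k+1}$ for all $0\le k\le\mu-\sigma/2$.
\end{enumerate}
\end{thm}

The proof occupies Sections~\ref{sec:random}--\ref{sec:proof}. We now deduce the two theorems of the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:natural} and~\ref{thm:labeled}]
If either theorem is false, then there is a sequence of counterexamples to it with $H/n\to0$. Let $P^c$ be obtained from $P$ by renaming each element $x$ as $n+1-x$. Then $h_k(P^c)=h_{n-1-k}(P)$, and the mean number of descents for $P^c$ is $n-1-\mu$.

We claim that eventually both $P$ and $P^c$ satisfy the hypothesis of Theorem~\ref{thm:main}(b). In the setting of Theorem~\ref{thm:labeled}, this follows from Lemma~\ref{lem:steep}, because $2d+H\le3H\le n/(4\log(n+2))$ for large $n$. In the setting of Theorem~\ref{thm:natural}, we have $d=0$ for $P$. For $P^c$ we have $2d\le2H=o(n)$, and the claim follows because the second half of the sequence $(h_k(P))$ is weakly decreasing. This known fact is reproved in Corollary~\ref{cor:half} below.

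Hence $\Delta p(k)\ge0$ for $k\le\mu-\sigma/2$, and $\Delta p(k)\le0$ for $k+1\ge\mu+\sigma/2$. Since $\varphi''<0$ on $(-1,1)$, Theorem~\ref{thm:main}(a) shows that eventually $\Delta^2p(k)<0$ for $|k-\mu|\le\sigma/2+1$. So no negative term of $\Delta p$ is followed by a positive one. Thus $W_P(z)$ is eventually unimodal, a contradiction.
\end{proof}

\section{Some properties of random linear extensions}
\label{sec:random}

The first lemma says that, in a poset of small height, comparable elements are rarely close to each other in a linear extension.

\begin{defn}
Let $\pi\in\LL(P)$ and $L\ge1$. A letter $y$ is \emph{$L$-tight} if some $x<_Py$ is among the $L$ letters immediately preceding $y$. The number of $L$-tight letters is denoted by $t_L(\pi)$.
\end{defn}

\begin{lem}\label{lem:tight}
For every integer $1\le r\le n$,
\[
\Pr(t_L\ge r)\le\left(\frac{e^2LHn}{r^2}\right)^r .
\]
In particular, if $H/n\to0$ and $L,\eta,K>0$ are fixed, then eventually $\Pr(t_L\ge\eta n)\le e^{-Kn}$.
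\end{lem}
\begin{proof}
Fix $U\subseteq P$ with $|U|=r$, and let $P-U$ be the induced subposet on the other elements. At most $L^re(P-U)$ linear extensions have all letters of $U$ $L$-tight. Indeed, delete these letters, and reinsert them in a fixed order compatible with $P$. When $y$ is reinserted, all the elements below $y$ are present, and $y$ must go into one of the first $L$ places after the last of them.

Next we bound $e(P-U)$. Let $c>0$, and let $u:P-U\to[0,T]$ be order-preserving. Extend $u$ to an order-preserving map $\bar u$ on $P$ by letting $\bar u_y$, for $y\in U$, be the maximum of $0$ and the numbers $u_x$ with $x\notin U$ and $x<_Py$. For $v\in[0,c]^U$, extended by zero, the map
\[
\bar u+c(\mc-1)+v:P\to[0,T+cH]
\]
is order-preserving. Its dependence on $(u,v)$ is injective and preserves volume, since it is a translation in $u$ and, for fixed $u$, a translation in $v$. Hence
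\[
c^r\,e(P-U)\frac{T^{n-r}}{(n-r)!}\le e(P)\frac{(T+cH)^n}{n!}.
\]
Multiplying by $e^{-T}$ and integrating over $T\ge0$ gives $c^re(P-U)\le e^{cH}e(P)$. Taking $c=r/H$, we get $e(P-U)\le(eH/r)^re(P)$.

The first assertion follows by summing over the $\binom nr\le(en/r)^r$ choices of $U$. For the second, take $r=\lceil\eta n\rceil$.
\end{proof}

Recall the \emph{increasing binary tree} of a word with distinct letters \cite[Section~1.5]{EC1}. Its root is the smallest letter, and its left and right subtrees are the trees of the subwords to the left and to the right of that letter. The left (right) descendants of a letter $x$ form the maximal factor of letters larger than $x$ immediately to the left (right) of $x$. In particular, the number of descents is the number of letters with a left child.

\begin{defn}
Let $\pi\in\LL(P)$, and let $x$ be a letter with exactly one child. We call $x$ \emph{flippable} if it is incomparable in $P$ to all of its descendants, and \emph{frozen} otherwise. The numbers of flippable and frozen letters are denoted by $\fl(\pi)$ and $\fr(\pi)$.
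\end{defn}

To \emph{flip} a flippable letter $x$ is to move its subtree to the other side. This changes only the order of $x$ relative to its descendants, so the result is again in $\LL(P)$. Flips do not change the parent of any letter. Hence they preserve the sets of flippable and frozen letters, they commute, and they divide $\LL(P)$ into \emph{orbits}.

\begin{lem}\label{lem:orbit}
The descent polynomial of the orbit of $\pi$ is $z^s(1+z)^m$, where $m=\fl(\pi)$ and $s$ is an integer with
\[
\left|s+\frac m2-\frac{n-1}2\right|\le\frac{\fr(\pi)}2 .
\]
If $P$ is naturally labeled, then $s+m/2=(n-1-\fr(\pi))/2$.
\end{lem}
\begin{proof}
Suppose that $b$ letters have two children and that $\ell$ frozen letters have a left child. Then the polynomial is as stated with $s=b+\ell$. The tree has $b+1$ leaves, so $n=2b+1+m+\fr(\pi)$ and
\[
s+\frac m2=\frac{n-1-\fr(\pi)}2+\ell,\qquad 0\le\ell\le\fr(\pi).
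\]
A left descendant of $x$ precedes $x$ and is larger than $x$. If $P$ is naturally labeled, it is therefore incomparable to $x$, and so $\ell=0$.
\end{proof}

The coefficients of $z^s(1+z)^m$ are symmetric and unimodal about $s+m/2$. This gives the following.

\begin{cor}\label{cor:half}
If $P$ is naturally labeled, then $h_k\ge h_{k+1}$ for $k\ge n/2-1$.
\end{cor}

\begin{lem}\label{lem:frozen}
Suppose that $H/n\to0$.
\begin{enumerate}
\item[(a)] For fixed $\eta,K>0$, eventually $\Pr(\fr\ge\eta n)\le e^{-Kn}$.
\item[(b)] We have $\mu=n/2+o(n)$.
\item[(c)] There is an absolute constant $0<c_1<1$ such that eventually $\Pr(\fl<n/20)\le e^{-c_1n}$.
\end{enumerate}
\end{lem}
\begin{proof}
Divide the positions into consecutive \emph{windows} of length $L$, the last one possibly shorter. Given the set of letters in each window, the words in the windows are independent uniform linear extensions of the induced subposets. Call a window \emph{free} if its letters form an antichain. A window that is not free contains an $L$-tight letter.

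(a) A frozen letter in a free window has a descendant outside the window. It is therefore a left-to-right minimum or a right-to-left minimum of its window. Let $R$ and $R'$ be the total numbers of these two kinds of minima in the free windows. Then
\[
\fr\le Lt_L+R+R' .
\]
If $X$ is the number of left-to-right minima of a uniform permutation of $j\le L$ letters and $u$ is a positive integer, then $\EE u^X=\binom{j+u-1}{j}\le(L+1)^{u-1}$. Choose $u$ with $(\eta/3)\log u\ge K+2$, and then $L$ with $(u-1)\log(L+1)\le L/2$. Eventually
\[
\Pr(R\ge\eta n/3)\le u^{-\eta n/3}(L+1)^{(u-1)\lceil n/L\rceil}\le e^{-(K+1)n}.
\]
The same bound holds for $R'$, and by Lemma~\ref{lem:tight} it holds for $\Pr(Lt_L\ge\eta n/3)$. This proves (a).

(b) By Lemma~\ref{lem:orbit} we have $|\mu-(n-1)/2|\le\EE\fr/2$, which is $o(n)$ by (a).

(c) Take $L=3$. By Lemma~\ref{lem:tight}, outside an event of probability at most $e^{-n}$ there are eventually at least $0.32n$ free windows of length $3$. Each of them is monotone with probability $1/3$, independently of the others. By the Chernoff bound, at least $n/10$ of them are monotone outside an event of probability at most $e^{-cn}$, where $c>0$ is absolute. The middle letter of a monotone window has exactly one child, so in this case $\fl+\fr\ge n/10$. Now apply (a) with $\eta=1/20$ and $K=1$.
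\end{proof}

\section{The moment generating function}
\label{sec:mgf}

For $1\le i\le n-1$, the $i$th \emph{slot} of a word is the place between its $i$th and $(i+1)$st letters. A slot $i$ of $\pi\in\LL(P)$ is a \emph{bump} if $\pi_i<_P\pi_{i+1}$, and a \emph{break} otherwise. The two letters at a bump form a cover relation of $P$. For a cover relation $x\lessdot y$, put $\sgn(x,y)=1$ if $x<y$, and $\sgn(x,y)=-1$ if $x>y$. Define
\[
S(\pi)=\sum_{i\text{ a bump}}\sgn(\pi_i,\pi_{i+1}),\qquad N(\pi)=t_2(\pi).
\]
The number of bumps is at most $N(\pi)$. Our first step replaces $\des$ by $S$.

\begin{lem}\label{lem:expand}
For $|\theta|\le1/10$ we have
\[
\EE e^{\theta\des}=\EE\exp\left(\frac{\theta(n-1-S)}2+\frac{n\theta^2}{24}+O\big(\theta^2(N+1)+n|\theta|^3\big)\right).
\]
\end{lem}
\begin{proof}
Put $z=e^\theta$ and $\lambda=z^{-1}-1$, so that $|\lambda|\le1/8$. Then
\[
z^{\des(\pi)}=z^{n-1}(1+\lambda)^{n-1-\des(\pi)}=z^{n-1}\sum_A\lambda^{|A|},
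\]
where $A$ runs over the sets of ascents of $\pi$. Cutting $\pi$ at the slots outside $A$ gives an ordered set partition $(Q_1,\dots,Q_j)$ of $P$ with $j=n-|A|$, whose initial unions are order ideals. A partition with this property arises exactly once if, for every $i$, the increasing word on $Q_i$ is a linear extension of $Q_i$. Otherwise it does not arise.

For $Q\subseteq P$, let $w(Q)=1/e(Q)$ if the increasing word on $Q$ is a linear extension of $Q$, and let $w(Q)=0$ otherwise. If we cut linear extensions at arbitrary sets of slots, then each of the above partitions arises $e(Q_1)\cdots e(Q_j)$ times. It follows that
\begin{equation}\label{eq:Wg}
W_P(z)=z^{n-1}\sum_{\pi\in\LL(P)}g_n(\pi),
\end{equation}
where $g_i=g_i(\pi)$ is the sum of $\prod_Q\lambda^{|Q|-1}w(Q)$ over all ways of cutting $\pi_1\dots\pi_i$ into nonempty factors $Q$. Thus $g_0=1$ and
\[
g_i=\sum_{j=1}^i\lambda^{j-1}w(\{\pi_{i-j+1},\dots,\pi_i\})\,g_{i-j}.
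\]

Let $\rho_i=g_i/g_{i-1}$. We have $0\le w\le1$, and $w=1$ on singletons. By induction, $\rho_i\ge1/2$ and
\[
|\rho_i-1|\le\sum_{j\ge2}(2|\lambda|)^{j-1}\le3|\lambda| .
\]
Put $u_i=w(\{\pi_{i-1},\pi_i\})$ and $v_i=w(\{\pi_{i-2},\pi_{i-1},\pi_i\})$. The recurrence gives $\rho_1=1$ and $\rho_i=1+\lambda u_i+O(\lambda^2)$ for $i\ge2$. Substituting this back, we get for $i\ge3$
\[
\log\rho_i=\lambda u_i+\lambda^2\left(v_i-u_iu_{i-1}-\frac{u_i^2}2\right)+O(|\lambda|^3).
\]

At a break we have $u_i=1/2$, and at a bump we have $u_i=(1+\sgn(\pi_{i-1},\pi_i))/2$. So $\sum_iu_i=(n-1+S)/2$. For all but at most $2N$ indices $i\ge3$, the letters $\pi_{i-2},\pi_{i-1},\pi_i$ form an antichain, and then the coefficient of $\lambda^2$ is $\frac16-\frac14-\frac18=-\frac5{24}$. Therefore
\[
\log g_n=\frac{\lambda(n-1+S)}2-\frac{5n\lambda^2}{24}+O\big(\lambda^2(N+1)+n|\lambda|^3\big).
\]
Substituting $\lambda=-\theta+\theta^2/2+O(|\theta|^3)$ and using \eqref{eq:Wg} and $|S|\le N$, we obtain the lemma.
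\end{proof}

The next lemma is the source of the concentration of $S$. It holds for every poset.

\begin{lem}\label{lem:convex}
There is an absolute constant $C_0$ such that, for every $P$, there is a real number $\beta$ with
\[
\EE\exp\big(c(S-\beta)-C_0c^2N\big)\le\exp(C_0n|c|^3)\qquad\text{for all }|c|\le1/2 .
\]
\end{lem}
\begin{proof}
For $c\in\RR$, let $Z(c)$ be the integral of $e^{-T}$ over the set of $(u,T)\in\RR^n\times\RR$ satisfying
\begin{equation}\label{eq:body}
0\le u_x\le T\ \ (x\in P),\qquad u_y-u_x\ge-c\,\sgn(x,y)\ \ (x\lessdot y).
\end{equation}
Then $Z(0)=e(P)$. The conditions \eqref{eq:body} define a convex set of triples $(u,T,c)$. By Pr\'ekopa's theorem \cite{Prekopa}, a marginal of a log-concave function is log-concave. Hence $Z$ is log-concave. We will show that
\begin{equation}\label{eq:Zlower}
Z(c)\ge\sum_{\pi\in\LL(P)}\exp\big(cS(\pi)-O(c^2N(\pi)+n|c|^3)\big)\qquad(|c|\le1/2).
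\end{equation}
Then $\log Z$ is finite and concave on $[-1/2,1/2]$. So $Z(c)\le e(P)e^{c\beta}$ for some $\beta$ independent of $c$, and the lemma follows.

To prove \eqref{eq:Zlower}, let $\gamma=|c|>0$. Call a cover relation $x\lessdot y$ \emph{loose} if $c\,\sgn(x,y)>0$, and \emph{stiff} otherwise. The condition in \eqref{eq:body} reads $u_y-u_x\ge-\gamma$ for a loose relation and $u_y-u_x\ge\gamma$ for a stiff one. For a permutation $\tau$, consider the region $0\le u_{\tau_1}\le\dots\le u_{\tau_n}\le T$. On this region $e^{-T}\,du\,dT$ is a probability measure, under which the gaps $\xi_i=u_{\tau_{i+1}}-u_{\tau_i}$ are independent exponential variables of mean $1$. Thus $Z(c)$ is the sum over $\tau$ of the probability that \eqref{eq:body} holds.

Let $\pi\in\LL(P)$ have $B_+$ loose bumps and $B_-$ stiff bumps, so that $cS(\pi)=\gamma(B_+-B_-)$. Let $X$ be a set of loose bumps of $\pi$, no two in adjacent slots. Let $\tau$ be obtained from $\pi$ by interchanging the two letters at each slot of $X$. The interchanged pairs are the only comparable pairs that are out of order in $\tau$. Hence $\tau$ determines $(\pi,X)$.

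We claim that \eqref{eq:body} holds in the region of $\tau$ under the following conditions:
\begin{enumerate}
\item $\xi_i\le\gamma$ for $i\in X$;
\item $\xi_i\ge\gamma$ if $i$ is a stiff bump of $\pi$ or is adjacent to a slot of $X$;
\item $\xi_i+\xi_{i+1}\ge\gamma$ if $\pi_i<_P\pi_{i+2}$ and $i,i+1\notin X$;
\item $\xi_i+\xi_{i+1}+\xi_{i+2}\ge\gamma$ if $i,i+1,i+2\notin X$.
\end{enumerate}
The loose relations are satisfied by (1). The two letters of a stiff relation are in the correct order in $\tau$, and the slots between them form an interval $I$, which is not a single slot of $X$. If $I$ contains a slot adjacent to a slot of $X$, then (2) applies. Otherwise $I$ is disjoint from $X$, and the two letters occupy the same positions in $\tau$ as in $\pi$. Then (2), (3) or (4) applies, according as $|I|=1$, $|I|=2$ or $|I|\ge3$. This proves the claim.

The events in (2)--(4) involve only gaps outside $X$, and they are increasing in these gaps. By Harris's inequality \cite{Harris}, increasing events in independent variables are positively correlated. So (1)--(4) hold together with probability at least
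\[
(1-e^{-\gamma})^{|X|}\,e^{-\gamma(B_-+2|X|)}\left(1-\frac{\gamma^2}2\right)^{N}\left(1-\frac{\gamma^3}6\right)^{n}.
\]

It remains to sum over $X$. Put $\nu=(1-e^{-\gamma})e^{-2\gamma}=\gamma+O(\gamma^2)$. Let $\Sigma_j$ be the sum of $\nu^{|X|}$ over the allowed sets $X$ contained in the first $j$ loose bumps, with $\Sigma_{-1}=\Sigma_0=1$. For $j\ge1$ we have $\Sigma_j\ge\Sigma_{j-1}+\nu\Sigma_{j-2}$ and $\Sigma_{j-1}\le(1+\nu)\Sigma_{j-2}$. Therefore
\[
\sum_X\nu^{|X|}\ge\left(1+\frac{\nu}{1+\nu}\right)^{B_+}=\exp\big(\gamma B_++O(\gamma^2B_+)\big).
\]
Since $B_+\le N$, we obtain \eqref{eq:Zlower}.
\end{proof}

\begin{prop}\label{prop:mgf}
There is an absolute constant $\theta_0>0$ such that, if $H/n\to0$, then uniformly for $|\theta|\le\theta_0$,
\begin{equation}\label{eq:mgf}
\log\EE e^{\theta(\des-\mu)}=\frac{n\theta^2}{24}+O(n|\theta|^3)+o(1)\,(n\theta^2+1).
\end{equation}
\end{prop}
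\begin{proof}
Let $\beta$ be as in Lemma~\ref{lem:convex}. Taking $c=\pm1/2$ there and using $|S|\le N\le n$, we see that $\beta=O(n)$. Put $\mu_0=(n-1-\beta)/2$. We first prove \eqref{eq:mgf} with $\mu_0$ in place of $\mu$.

By Lemma~\ref{lem:tight}, there are numbers $\eta\to0$ such that the event $G=\{N\le\eta n\}$ eventually has probability at least $1-e^{-n}$. Define
\[
\Phi(\theta)=\EE\big[e^{-\theta(S-\beta)/2}\,\mathbf 1_G\big].
\]
Lemma~\ref{lem:convex} gives $\log\Phi(\pm\theta)\le C_0(\eta n\theta^2+n|\theta|^3)$. The Cauchy--Schwarz inequality gives $\Phi(\theta)\Phi(-\theta)\ge\Pr(G)^2$. Hence
\[
\log\Phi(\theta)=O(\eta n\theta^2+n|\theta|^3)+o(1).
\]
Now write $\EE e^{\theta(\des-\mu_0)}$ by means of Lemma~\ref{lem:expand}. The contribution of $G$ is the exponential of the right side of \eqref{eq:mgf}, and it is eventually at least $1/2$ if $\theta_0$ is small enough. The contribution of the complement of $G$ is at most $e^{-n+O(n|\theta|)}$, which is at most $e^{-n/2}$ if $\theta_0$ is small enough. This proves \eqref{eq:mgf} for $\mu_0$.

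By Jensen's inequality, $\theta(\mu-\mu_0)\le\log\EE e^{\theta(\des-\mu_0)}$. Taking $\theta=\pm t/\sqrt n$ for a fixed $t>0$, we get $|\mu-\mu_0|\le(t/24+o(1))\sqrt n$. Since $t$ is arbitrary, $\mu-\mu_0=o(\sqrt n)$. Thus $\theta(\mu-\mu_0)=o(1)(n\theta^2+1)$, and \eqref{eq:mgf} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Fix a sequence of posets with $H/n\to0$. Let $M=\lfloor n/20\rfloor$, and let $\GG$ be the set of $\pi\in\LL(P)$ with $\fl(\pi)\ge M$. By Lemma~\ref{lem:frozen}(c), eventually
\begin{equation}\label{eq:G}
\Pr(\pi\notin\GG)\le e^{-c_1n}.
\end{equation}
Let $D$ be a random variable with the distribution of $\des$ conditioned on $\GG$. The set $\GG$ is a union of orbits. So by Lemma~\ref{lem:orbit} we can write
\begin{equation}\label{eq:YJ}
D=Y+J,
\end{equation}
where $Y$ and $J$ are independent, $Y$ is integer-valued, and $J$ is binomial with parameters $M$ and $1/2$.

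Put $\Lambda(\theta)=\log\EE e^{\theta(D-\mu)}$. For $|\theta|\le c_1/2$, the complement of $\GG$ contributes at most $e^{-c_1n/2}$ to $\EE e^{\theta(\des-\mu)}$, and this expectation is at least $1$. Hence Proposition~\ref{prop:mgf} gives
\begin{equation}\label{eq:Lambda}
\Lambda(\theta)=\frac{n\theta^2}{24}+O(n|\theta|^3)+o(1)\,(n\theta^2+1)
\end{equation}
uniformly for $|\theta|\le\min(\theta_0,c_1/2)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By \eqref{eq:G}, we may replace $p(k)$ by $\Pr(D=k)$. By \eqref{eq:Lambda}, the moment generating function of $(D-\mu)/\sigma$ converges to that of a standard normal variable. So its characteristic function $\psi(s)$ converges pointwise to $e^{-s^2/2}$. By \eqref{eq:YJ}, for $|s|\le\pi\sigma$ we have
\[
|\psi(s)|\le\cos(s/2\sigma)^M\le e^{-Ms^2/(8\sigma^2)},
\]
which is eventually at most $e^{-s^2/20}$. Fourier inversion gives
\[
\sigma^{r+1}\Delta^r\Pr(D=k)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\big(\sigma(e^{-is/\sigma}-1)\big)^r\psi(s)\,e^{-is(k-\mu)/\sigma}\,ds .
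\]
By dominated convergence, the function $(\sigma(e^{-is/\sigma}-1))^r\psi(s)$, extended by zero outside the range of integration, converges in $L^1(\RR)$ to $(-is)^re^{-s^2/2}$. This proves (a).
\end{proof}

We turn to part (b). Call $k$ a \emph{record} if $h_k\ge h_i$ for all $i\le k$. By \eqref{eq:ak}, a record satisfies
\begin{equation}\label{eq:record}
a_k\le\binom{n+k+1}{k}h_k .
\end{equation}
Put $\delta=3600^{-2}$. We will deduce (b) from three propositions, which cover three ranges of $k$.

\begin{prop}\label{prop:low}
Suppose that $H\le n/3600$. If $k$ is a record and $\max(1,2d)\le k\le\delta n$, then $h_{k+1}\ge2h_k$.
\end{prop}

\begin{prop}\label{prop:middle}
Fix $\alpha>0$. Eventually, every record $k$ with $\delta n\le k\le(1/2-\alpha)n$ satisfies $h_{k+1}>h_k$.
\end{prop}

\begin{prop}\label{prop:high}
There is an absolute constant $\alpha>0$ such that, eventually, every record $k$ with $1000\sqrt n\le\mu-k\le2\alpha n$ satisfies $h_{k+1}>h_k$.
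\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Call a linear extension with $k$ descents \emph{narrow} if it has fewer than $13k$ breaks. We first show that there are at most $h_k/2$ narrow linear extensions, by associating many $P$-partitions with each of them.

Put $\ell=n/k\ge3600^2$ and $w=\lceil\ell/3600\rceil$. Then $\sqrt\ell\le w\le\ell/1800$. The function
\[
b(x)=\left\lfloor\frac{\mc(x)-1}{w}\right\rfloor
\]
is order-preserving, and $0\le b(x)\le H/w\le k$. Fix also a $P$-partition $f_0$ with values in $\{0,\dots,d\}$.

Let $\pi$ be narrow. Cutting $\pi$ at its breaks gives at most $13k$ \emph{segments}, each of which is a chain of $P$. Number them $0,1,2,\dots$ from left to right, and let $f(x)$ be the number of the segment containing $x$. A \emph{cell} is a nonempty set of all elements with given values of $f$ and $b$. Each cell is a chain with at most $w$ elements. Choose $j\in\{0,\dots,29\}$ such that at least $n/30$ elements satisfy $f(x)+b(x)+j\equiv29\pmod{30}$, and call the cells containing these elements \emph{active}.

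In each active cell choose a final part of the chain, possibly empty. Let $\chi$ be the indicator function of the union of the chosen parts, and define
\[
g(x)=f_0(x)+\left\lfloor\frac{f(x)+b(x)+\chi(x)+j}{30}\right\rfloor .
\]
The map $f+b+\chi$ is order-preserving. Indeed, let $x<_Py$. If $x$ and $y$ lie in the same cell, then $\chi(x)\le\chi(y)$. Otherwise $f(y)+b(y)\ge f(x)+b(x)+1$. Hence $g$ is a $P$-partition. Its values are nonnegative and at most
\[
d+\left\lfloor\frac{14k+29}{30}\right\rfloor\le\left\lfloor\frac k2\right\rfloor+\left\lceil\frac k2\right\rceil=k .
\]
Different choices of $\chi$ give different maps $g$. An active cell with $s\le w$ elements allows $s+1\ge(w+1)^{s/w}$ choices. So $\pi$ gives rise to at least
\[
(w+1)^{n/(30w)}\ge\ell^{30k}
\]
of the $P$-partitions counted by $a_k$.

Conversely, fix $g$. A narrow $\pi$ is determined by the set of last letters of its segments together with the values of $f$ on this set. Indeed, the union of the first $i$ segments is the order ideal generated by their last letters, and each segment is a chain. There are at most $(en/13k)^{13k}\le\ell^{13k}$ choices for the set. Since $0\le\chi+j\le30$, the value $g(x)$ leaves at most $60\le\ell$ possibilities for $f(x)$. So $g$ arises from at most $\ell^{26k}$ narrow linear extensions. By \eqref{eq:record}, we have $a_k\le(2e\ell)^kh_k\le\ell^{2k}h_k$. The number of narrow linear extensions is therefore at most
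\[
\ell^{-30k}\,\ell^{26k}\,\ell^{2k}\,h_k\le h_k/2 .
\]

Now let $\pi$ have $k$ descents and at least $13k$ breaks. At least $13k-3k-2\ge4(k+1)$ of its breaks $i$ satisfy $2\le i\le n-2$ and $\pi_{i-1}<\pi_i<\pi_{i+1}<\pi_{i+2}$. Interchanging $\pi_i$ and $\pi_{i+1}$ gives a linear extension with $k+1$ descents, one of which is $i$. This linear extension and this descent determine $\pi$. Hence $(k+1)h_{k+1}\ge4(k+1)\cdot h_k/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:middle}]
By \eqref{eq:record} and Lemma~\ref{lem:volume}, eventually
\[
h_k\ge4^{-n}a_k\ge e(P)\left(\frac{k-H}{4n}\right)^n\ge e(P)\left(\frac\delta8\right)^n .
\]
Apply Lemma~\ref{lem:frozen}(a) with $\eta=\alpha$ and $K=1+\log(8/\delta)$. It shows that the orbits with $\fr\ge\alpha n$ contain at most $e^{-n}h_k$ linear extensions in total.

Consider any other orbit, with descent polynomial $z^s(1+z)^m$, and put $j=k-s$. Lemma~\ref{lem:orbit} gives $m-2j\ge\alpha n-1$. If $0\le j\le m$, then eventually
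\[
\binom m{j+1}=\left(1+\frac{m-2j-1}{j+1}\right)\binom mj\ge\left(1+\frac\alpha2\right)\binom mj .
\]
For other $j$ the orbit contributes nothing to $h_k$. Summing over these orbits, we get $h_{k+1}\ge(1+\alpha/2)(1-e^{-n})h_k>h_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
The idea is to show that, given $D=k$, the binomial part $J$ of \eqref{eq:YJ} lies on average below its own peak. Put $\kappa=10^{-8}$. By \eqref{eq:Lambda}, there is an absolute constant $0<\theta_1\le c_1$ such that eventually
\begin{equation}\label{eq:kappa}
\left|\Lambda(\theta)-\frac{n\theta^2}{24}\right|\le\kappa(n\theta^2+1)\qquad(|\theta|\le2\theta_1).
\end{equation}
Let $\alpha=\theta_1/26$, and let $k$ be as in the statement. Define $y$ and $t$ by
\[
k=\mu-\frac y{12}+8\sqrt\kappa\,y,\qquad t=\frac yn .
\]
Then $12(\mu-k)\le y\le13(\mu-k)$. Hence $0<t\le\theta_1$ and $\kappa nt^2\ge1$.

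Let $\Pr_t$ and $\EE_t$ refer to the distribution of $(Y,J)$ reweighted by $e^{-t(D-\mu)-\Lambda(-t)}$. Under $\Pr_t$, the variable $J$ is binomial with parameters $M$ and $1/(1+e^t)$. The conditional distribution of $(Y,J)$ given $D$ is unchanged.

We first locate $D$ under $\Pr_t$. Put $V=D-\mu+y/12$ and $u=\sqrt\kappa\,t$. By \eqref{eq:kappa},
\[
\log\EE_te^{\pm uV}=\Lambda(-t\pm u)-\Lambda(-t)\pm\frac{uy}{12}\le3\kappa nt^2 .
\]
Jensen's inequality gives $u\,\EE_t|V|\le\log2+3\kappa nt^2\le4\kappa nt^2$. Thus $\EE_t|V|\le4\sqrt\kappa\,y$, and consequently
\begin{equation}\label{eq:V}
{\Pr}_t\big(|V|\le8\sqrt\kappa\,y\big)\ge\frac12,\qquad \EE_t|D-k|\le12\sqrt\kappa\,y .
\end{equation}
On the event in \eqref{eq:V} we have $\mu-y/6\le D\le k$. Also $\Lambda(-t)\ge0$ by \eqref{eq:kappa}. Undoing the reweighting, we get
\[
\Pr(D\le k)\ge\tfrac12e^{-nt^2/6}\ge\tfrac12e^{-c_1n/6}.
\]
Since $k$ is a record, $p(k)\ge\Pr(\des\le k)/n$, and this is eventually at least $e^{-c_1n/2}$. In view of \eqref{eq:G}, we conclude that
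\begin{equation}\label{eq:most}
\Pr(\des=k,\ \pi\in\GG)\ge(1-e^{-c_1n/2})\,p(k)>0 .
\end{equation}

Next we bound $\bar J=\EE[J\mid D=k]$. Write $B(j)=\Pr(J=j)$. The sequence $B$ is log-concave with no internal zeros, so
\[
B(k-v')B(i-v)\ge B(k-v)B(i-v')\qquad\text{for }i\le k,\ v\le v' .
\]
Multiply the difference of the two sides by $(v'-v)\Pr(Y=v)\Pr(Y=v')$ and sum over $v<v'$. This shows that $\EE[Y\mid D=i]\le\EE[Y\mid D=k]$ whenever $i\le k$ and $\Pr(D=i)>0$. Equivalently,
\[
\bar J\le\EE[J\mid D=i]+k-i .
\]
We average this over $i$ with respect to $\Pr_t(\,\cdot\mid D\le k)$. Since $\Pr_t(D\le k)\ge1/2$, we obtain
\[
\bar J\le\EE_t[J+k-D\mid D\le k]\le\EE_tJ+2\,\EE_t|J-\EE_tJ|+2\,\EE_t|D-k| .
\]
Here $\EE_tJ\le M/2-Mt/5\le M/2-y/105$ eventually, and $\EE_t|J-\EE_tJ|\le\sqrt n\le\sqrt\kappa\,y$. Together with \eqref{eq:V}, this gives
\[
\bar J\le\frac M2-\frac y{105}+26\sqrt\kappa\,y\le\frac M2-1 .
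\]

Finally, $B(j+1)=B(j)(M-j)/(j+1)$ for $0\le j\le M$, and $(M-j)/(j+1)$ is a convex function of $j\ge0$. Hence
\[
\frac{\Pr(D=k+1)}{\Pr(D=k)}\ge\EE\left[\frac{M-J}{J+1}\,\middle|\,D=k\right]\ge\frac{M-\bar J}{\bar J+1}\ge1+\frac1n .
\]
By \eqref{eq:most}, we have $p(k+1)\ge(1+1/n)(1-e^{-c_1n/2})\,p(k)$, which eventually exceeds $p(k)$.
\end{proof}

It remains to put the ranges together.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\alpha$ be as in Proposition~\ref{prop:high}, and suppose that $h_0\le\dots\le h_{2d}$. We prove $h_k\le h_{k+1}$ for $0\le k\le\mu-\sigma/2$ by induction on $k$. At each step, $k$ is a record by the induction hypothesis.

For $k<2d$ there is nothing to prove. Suppose that $k=d=0$. Then $h_0=1$, and the increasing word is a linear extension. It has a break because $P$ is eventually not a chain. Interchanging the two letters at that break shows that $h_1\ge1$.

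For $\max(1,2d)\le k\le\delta n$ we use Proposition~\ref{prop:low}, and for $\delta n\le k\le(1/2-\alpha)n$ we use Proposition~\ref{prop:middle}. For larger $k$, Lemma~\ref{lem:frozen}(b) gives $\mu-k\le2\alpha n$ eventually. So Proposition~\ref{prop:high} applies as long as $\mu-k\ge1000\sqrt n$.

For the remaining values of $k$, the number $(k-\mu)/\sigma$ lies in the interval $[-1000\sqrt{12},-1/2]$, on which $\varphi'$ has a positive minimum. Part (a) with $r=1$ shows that eventually $\Delta p(k)>0$ for all these $k$.
\end{proof}

\end{document}
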